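\documentclass[a4paper, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theor}{Theorem}

\begin{document}
\title[Level raising without duality]{Level raising for $p$-adic automorphic forms without duality}
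\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Newton's level raising theorem for families of $p$-adic automorphic forms on a definite quaternion algebra over $\Q$. By evaluating the trace map from level $Nl$ to level $N$ on Poincar\'e series, we show directly that it is surjective on forms of bounded slope. An explicit oldform whose traces vanish at one weight can then be corrected to a family of newforms. The proof needs no dual forms, no pairing, no density of classical points and no Ramanujan--Petersson bound.
\end{abstract}
\maketitle

\section{Introduction}
Ribet \cite{Ri} showed that a weight $2$ eigenform of level $N$ with $a_l^2\equiv(l+1)^2$ modulo $p$ is, under mild hypotheses, congruent to an $l$-new eigenform of level $Nl$. Taylor \cite{Ta} and Diamond--Taylor \cite{DT} proved versions of this for definite quaternion algebras. Newton found a counterpart for Buzzard's overconvergent forms \cite{Bu1,Bu2}, in which reduction modulo $p$ is replaced by specialisation at a point of weight space. Let $L$ and $M$ be the modules of families of bounded slope over an affinoid $X$ in weight space, of tame levels $U_1(N)$ and $U_1(N)\cap U_0(l)$. The result is the following \cite[Theorem 12]{N1}.

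\begin{theor}[Newton]
Let $X$ be smooth, connected and one-dimensional. Let $\M$ be a non-Eisenstein maximal ideal of the Hecke algebra which lies in the support of $L$ and contains $T_l^2-(l+1)^2S_l$. Then the restriction of $\M$ to the Hecke algebra away from $l$ lies in the support of the module of $l$-new forms in $M$.
\end{theor}

This paper gives a simpler proof. Our Theorem \ref{main} is slightly stronger than the statement above. It allows any reduced affinoid $X$, and it excludes $\M$ only if $\M$ contains $T_q-q-1$ for \emph{every} prime $q$ not dividing the level or the discriminant.

The newforms are the kernel of a trace map $i^\dagger:M\to L^2$, and our main step is to prove directly that this map is onto (Proposition \ref{onto}). The theorem then follows quickly. If $f\in L$ specialises at the weight $x$ to an eigenform for $\M$, the traces of the oldform
\[T_lf-(l+1)\,f|\sm l001\]
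vanish at $x$. By surjectivity we can make them vanish identically without changing the specialisation at $x$. That specialisation is non-zero by Ihara's lemma.

The proof in \cite{N1} adapts the method of \cite{DT}. It introduces modules of dual forms and a pairing, proves Ihara's lemma for both kinds of forms, and compares two chains of four modules by means of three further pairings and a computation with $\mathrm{Tor}$. It also needs to know that no family is both old and new, and this is deduced from the existence of classical points on every component of the eigencurve and the Ramanujan--Petersson bound. The extensions to totally real fields \cite{N3} and to $U(3)$ \cite{Zh} follow the same plan. We keep Ihara's lemma for the usual forms, in a single weight, and dispense with the other steps just listed. Beyond the basic properties of the spaces of forms, the arithmetic results we quote are strong approximation and the Hasse--Schilling norm theorem.

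Several ingredients come from earlier work, although we prove them all here. Lemma \ref{sa} is the strong approximation argument of \cite{DT} and \cite[Proposition 8]{N1}, and Proposition \ref{ihara} is a small sharpening of \cite[Lemma 7(i)]{N1}. When $X$ is a smooth curve, the surjectivity of $i^\dagger$ is contained in \cite[Theorem 10(ii)]{N1}, where it is a by-product of the duality theory. Our use of a difference operator is the transpose of the calculation in \cite[Lemma 7(ii)]{N1}. Surjectivity of degeneracy maps is also the usual homological form of Ihara's lemma; see \cite[Chapter 4]{CV} and \cite{N2}. The latter paper also produces new eigenclasses from the kernel of $i^\dagger i$. What we add is the direct proof of surjectivity, and the observation that it makes the rest of the machinery unnecessary.

\subsection{The geometric picture}
Newton's theorem was motivated by a conjecture of Paulin, which predicts where the $l$-old and $l$-new components of the eigencurve meet. In section \ref{apps} we read off the geometric statement for the quaternionic eigencurve from our proof. Its transfer to $\GL_2$ through Chenevier's $p$-adic Jacquet--Langlands map \cite{Ch} is discussed in \cite[\S3.1]{N1}. There are two other approaches for $\GL_2$, through Poincar\'e duality for completed homology \cite{N2} and through deformation theory \cite{Pa}. Both impose conditions on the residual Galois representation, which the theorem above does not.

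\section{Overconvergent automorphic forms, traces and Ihara's lemma}
In sections \ref{not}--\ref{oldnew} we recall the setting of \cite{N1}. The proof occupies sections \ref{secihara}--\ref{secmain}.

\subsection{Notation}\label{not}
Let $p$ be a prime, let $D$ be a definite quaternion algebra over $\Q$ of discriminant $\delta$ prime to $p$, let $N\ge1$ be prime to $p\delta$, and let $l\nmid Np\delta$ be a prime. Put $G=(D\otimes\A_f)^\times$, with reduced norm $\Nm:G\to\A_f^\times$. Choose a maximal order $\OO_D$, and identify $\OO_D\otimes\Z_q$ with $M_2(\Z_q)$ for $q\nmid\delta$. For such $q$ we regard $\GL_2(\Q_q)$ as a subgroup of $G$, and we write $\eta_q$ and $\varpi_q$ for its elements $\sm q001$ and $\sm q00q$. We abbreviate $\eta_l$ to $\eta$ and put $s=\sm0110\in\GL_2(\Z_l)$.

Fix $\alpha\ge1$. Let $U=U_1(Np^\alpha)$ be the group of elements of $(\OO_D\otimes\widehat\Z)^\times$ congruent to $\sm**01$ modulo $Np^\alpha$, and let
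\[V=U\cap U_0(l)=U\cap\eta^{-1}U\eta\]
be the subgroup of elements which are upper triangular modulo $l$. The letter $W$ stands for either $U$ or $V$. The set $D^\times\backslash G/W$ and the groups $g^{-1}D^\times g\cap W$ are finite.

Let $G^1$ and $D^1$ be the kernels of $\Nm$ on $G$ and $D^\times$. We use two classical theorems \cite[Th\'eor\`emes III.4.1 and III.4.3]{Vi}:
\begin{itemize}
\item (norm theorem) $\Nm(D^\times)=\Q_{>0}$;
\item (strong approximation) $D^1\cdot\SL_2(\Q_l)$ is dense in $G^1$.
\end{itemize}

\subsection{Overconvergent forms}
Let $X$ be a reduced affinoid subspace of weight space over a finite extension $K$ of $\Q_p$. Put $R=\OO(X)$, and let $\kappa:\Z_p^\times\to R^\times$ be the associated character. Fix $r=p^{-n}$ and assume that $\kappa$ is $rp^{-\alpha}$-analytic. Let $\B_r$ be the union of the $p^n$ disjoint closed discs of radius $r$ with centres in $\Z_p$, and let $\cA=\OO(\B_r\times X)$. Thus $\cA$ is a product of $p^n$ Tate algebras in one variable over $R$. The matrices $\gamma=\sm abcd\in M_2(\Z_p)$ with $p^\alpha\mid c$, $p\nmid d$ and $\det\gamma\neq0$ act on the right of $\cA$ by the bounded operators
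\[(F\cdot\gamma)(z)=\frac{\kappa(cz+d)}{(cz+d)^2}\,F\!\left(\frac{az+b}{cz+d}\right).\]
For each $F\in\cA$ the map $u\mapsto F\cdot u_p$ is continuous on $U$. Indeed, as $u_p\to1$ we have $cz+d\to1$ and $(az+b)/(cz+d)\to z$ uniformly on $\B_r$, and analytic functions on a closed disc are Lipschitz.

For a function $f:D^\times\backslash G\to\cA$ and an element $y\in G$ with $y_p$ as above, put $(f|y)(g)=f(gy^{-1})\cdot y_p$. The module of overconvergent forms of level $W$ is
\[\bS(W)=\{f:D^\times\backslash G\to\cA\ :\ f|w=f\text{ for all }w\in W\}.\]
Its elements satisfy $f(gw)=f(g)\cdot w_p$, so they are continuous functions on $G$. Let $g_1,\dots,g_t$ represent $D^\times\backslash G/W$ and put $\Gamma_j=g_j^{-1}D^\times g_j\cap W$. Evaluation at the $g_j$ identifies $\bS(W)$ with the Banach module $\bigoplus_j\cA^{\Gamma_j}$, which is a direct summand of $\cA^t$.

\subsection{Hecke operators and slopes}
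Double cosets act by the formula
\[f|[WyW']=\sum_{y'\in W\backslash WyW'}f|y'.\]
In particular we have $U_p=[W\eta_pW]$, and $T_q=[W\eta_qW]$ and $S_q=[W\varpi_qW]$ for primes $q$ dividing neither $\delta$ nor the level. Operators defined at different primes commute. Let $\T$ be the polynomial algebra over $R$ in the symbols $T_q,S_q$ for $q\nmid Np\delta$, and let $\T'$ be the subalgebra obtained by omitting $T_l$ and $S_l$. Then $\T$ acts on $\bS(U)$ and $\T'$ acts on $\bS(V)$.

As in \cite{N1}, we fix a slope bound $\nu\ge0$ and take $X$ such that the slope $\le\nu$ decompositions for $U_p$ exist. We write them as
\[\bS(U)=L\oplus\mathbf N_U,\qquad\bS(V)=M\oplus\mathbf N_V,\]
where $L$ and $M$ are the parts of slope $\le\nu$. We recall their properties from \cite[\S3]{Bu2}. The summands are closed, and $L$ and $M$ are finite projective $R$-modules. If $P$ is the product of the characteristic polynomials of $U_p$ on $L$ and on $M$, then $P(U_p)$ is zero on $L$ and $M$ and bijective on $\mathbf N_U$ and $\mathbf N_V$. The summands are therefore the kernel and the image of $P(U_p)$, so they are respected by every $R$-linear map which commutes with $U_p$.

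Let $x$ be a point of $X$, with maximal ideal $\m\subset R$. The forms of weight $x$ are defined in the same way, with $\cA/\m\cA=\OO(\B_r\times x)$ in place of $\cA$. We denote the space of them by $\bS_x(W)$. Since $L$ and $M$ are direct summands of powers of $\cA$, reducing values modulo $\m$ gives injections
\begin{equation}\label{spec}
L/\m L\hookrightarrow\bS_x(U),\qquad M/\m M\hookrightarrow\bS_x(V),
\end{equation}
which commute with the double coset operators.

\subsection{Oldforms and newforms}\label{oldnew}
Define $i:\bS(U)^2\to\bS(V)$ and $i^\dagger:\bS(V)\to\bS(U)^2$ by
\[i(f_1,f_2)=f_1+f_2|\eta,\qquad i^\dagger(h)=\bigl(h|[V1U],\ h|[V\eta^{-1}U]\bigr).\]
These maps commute with $\T'$ and $U_p$, so they respect the slope decompositions. Put
\[M^{\old}=i(L^2),\qquad M^{\new}=\ker(i^\dagger:M\to L^2).\]
Since $V=U\cap\eta^{-1}U\eta$, we have
\begin{equation}\label{cosets}
VyU=yU\qquad\text{for }y\in\{1,\eta^{-1}\}.
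\end{equation}
Each of these two sets is a union of $l+1$ right cosets of $V$. The maps $V\backslash U\to U\backslash U\eta U$, $Vu\mapsto U\eta u$, and $V\backslash\eta^{-1}U\to U\backslash U\eta^{-1}U$ are bijective, and $U\eta^{-1}U=\varpi_l^{-1}U\eta U$. This gives the familiar formula
\begin{equation}\label{matrix}
i^\dagger i(f_1,f_2)=\bigl((l+1)f_1+T_lf_2,\ \ S_l^{-1}T_lf_1+(l+1)f_2\bigr).
\end{equation}

\subsection{Ihara's lemma}\label{secihara}
We state the strong approximation argument for functions with values in any Hausdorff space. In this form it applies both to the kernel of $i$ and to the cokernel of $i^\dagger$.

\begin{lemma}\label{sa}
Let $\varphi$ and $\psi$ be continuous maps from $D^\times\backslash G/\GL_2(\Z_l)$ to a Hausdorff space, such that $\varphi(g)=\psi(g\eta^{-1})$ for all $g\in G$. Then $\varphi(g)$ and $\psi(g)$ depend only on $\Nm(g)$.
\end{lemma}
\begin{proof}
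It suffices to treat $\varphi$. It is right invariant under $\GL_2(\Z_l)$ and $\eta^{-1}\GL_2(\Z_l)\eta$, hence under $s\cdot\eta^{-1}s\eta=\sm l00{l^{-1}}$. Conjugating the integral elementary matrices by powers of this element gives all elementary matrices over $\Q_l$. So $\varphi$ is right invariant under $\SL_2(\Q_l)$. This subgroup is normal in $G$, so $\varphi$ is also left invariant under it. For each $g$, the continuous map $y\mapsto\varphi(yg)$ on $G^1$ is thus constant on the dense subset $D^1\cdot\SL_2(\Q_l)$, and hence constant.
\end{proof}

\begin{proposition}\label{ihara}
Let $x\in X$, and let $f_1,f_2\in\bS_x(U)$ satisfy $f_1+f_2|\eta=0$. Then $f_2$ is a constant function on $G$. In particular $T_qf_2=(q+1)f_2$ for every prime $q\nmid Np\delta$.
\end{proposition}
\begin{proof}
By Lemma \ref{sa}, applied to $-f_1$ and $f_2$, the function $f_2$ factors through $\Nm$. Each value $F=f_2(g)$ is therefore fixed by $\sm1b01$ for all $b\in\Z_p$, that is, $F(z+b)=F(z)$. So $F$ is constant on $\Z_p$. As $\Z_p$ has infinitely many points in each disc of $\B_r$, it follows that $F$ is constant on $\B_r$.

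Constants are fixed by the matrices $\sm a001$, so $f_2$ is right invariant under the subgroup $U'$ of those $u\in U$ with $u_p$ of this shape. We have $\Nm(D^\times U')=\Q_{>0}\widehat\Z^\times=\A_f^\times$, and hence $f_2(g)=f_2(1)$ for all $g$. Finally, $T_q$ is a sum of $q+1$ translations by elements which are trivial at $p$.
\end{proof}

\subsection{Surjectivity of the trace map}
For $g\in G$ and $F\in\cA$, let $e_{g,F}$ be the function on $D^\times\backslash G$ with value $F$ at $D^\times g$ and value $0$ elsewhere. Then $e_{g,F}|y=e_{gy,F\cdot y_p}$. Define the Poincar\'e series
\[[g,F]_W=\sum_{w\in W}e_{g,F}|w\ \in\ \bS(W).\]
At a given point of $G$, the elements $w$ which contribute lie in one coset of the finite group $g^{-1}D^\times g\cap W$. So the sum makes sense, and it is linear and continuous in $F$. These series span $\bS(W)$, because
\[f=\sum_j|\Gamma_j|^{-1}[g_j,f(g_j)]_W\qquad(f\in\bS(W)),\]
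as one sees by evaluating at the $g_j$. They satisfy
\begin{align}
[\gamma gu,F]_U&=[g,F\cdot u_p^{-1}]_U\qquad(\gamma\in D^\times,\ u\in U),\label{P1}\\
i^\dagger[g,F]_V&=\bigl([g,F]_U,\ [g\eta^{-1},F]_U\bigr).\label{P2}
\end{align}
The first identity is a reindexing of the sum. For the second, take $y\in\{1,\eta^{-1}\}$ and use \eqref{cosets}:
\[[g,F]_V\,|\,[VyU]=\sum_{y'\in VyU}e_{g,F}|y'=\sum_{u\in U}e_{g,F}|yu=[gy,F]_U.\]

\begin{proposition}\label{onto}
The map $i^\dagger:M\to L^2$ is surjective.
\end{proposition}
\begin{proof}
Let $C$ be the quotient of $\bS(U)^2$ by the closure of $i^\dagger\bS(V)$. We first show that the Banach module $C$ is zero. For $F\in\cA$ and $g\in G$, let $\varphi_F(g)$ and $\psi_F(g)$ be the classes in $C$ of
\[([g,F]_U,\,0)\qquad\text{and}\qquad(0,\,-[g,F]_U).\]
By \eqref{P1}, $\varphi_F$ and $\psi_F$ are continuous functions on $D^\times\backslash G/\GL_2(\Z_l)$. By \eqref{P2}, $\varphi_F(g)=\psi_F(g\eta^{-1})$. Lemma \ref{sa} shows that $\varphi_F$ factors through $\Nm$. The element $\tau=\sm1{p^n}01$ of $\GL_2(\Z_p)$ lies in $U$ and has norm $1$, so
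\[\varphi_F(g)=\varphi_F(g\tau^{-1})=\varphi_{F\cdot\tau}(g).\]
Hence, for fixed $g$, the continuous linear map $F\mapsto\varphi_F(g)$ kills every difference $F(z+p^n)-F(z)$.

The difference operator is surjective on $R[z]$, since it sends $z^{k+1}$ to $(k+1)p^nz^k$ plus terms of lower degree and $R$ is a $\Q$-algebra. Translation by $p^n$ preserves each disc of $\B_r$. So every function which is a polynomial on each disc is a difference. Such functions are dense in $\cA$. We conclude that $\varphi_F=0$, and then $\psi_F=0$, for all $F$. Since the Poincar\'e series span $\bS(U)$, we get $C=0$.

Thus $i^\dagger\bS(V)$ is dense in $\bS(U)^2$. The projections onto $M$ and $L^2$ are continuous and commute with $i^\dagger$, so $i^\dagger M$ is dense in $L^2$. It is also closed, as is every submodule of a finite Banach module over an affinoid algebra \cite[\S3.7.3]{BGR}.
\end{proof}

\subsection{The support of the newforms}\label{secmain}
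A prime ideal lies in the support of a finitely generated module exactly when it contains the annihilator. It therefore makes no difference whether we take supports over $\T$ and $\T'$ or, as in \cite{N1}, over their images in $\mathrm{End}_R(L)$ and $\mathrm{End}_R(M)$.

In \cite{N1} a maximal ideal of $\T$ is called \emph{Eisenstein} if, for some $c\ge1$, it contains $T_q-q-1$ for all but finitely many primes $q\equiv1\bmod c$. A non-Eisenstein ideal satisfies the last hypothesis of the following theorem, which therefore includes \cite[Theorem 12]{N1}.

\begin{theorem}\label{main}
Let $\M$ be a maximal ideal of $\T$ which lies in the support of $L$ and contains $T_l^2-(l+1)^2S_l$. Assume that $T_q-q-1\notin\M$ for at least one prime $q\nmid Np\delta$. Then $\M'=\M\cap\T'$ is a maximal ideal of $\T'$ in the support of $M^{\new}$.
\end{theorem}
\begin{proof}
By Nakayama's lemma $L/\M L\neq0$. The field $\T/\M$ is therefore finite over $R$, so $\m=\M\cap R$ and $\M'$ are maximal ideals. We denote reduction modulo $\m$ by a bar. The $\T$-module $L/\m L$ has finite length and has $\M$ in its support. So there is an $f\in L$ such that $\bar f$ has annihilator $\M$. Put
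\[h=T_lf-(l+1)\,f|\eta\ \in M.\]

If $\bar h$ were zero, then \eqref{spec} and Proposition \ref{ihara} would show that every $T_q-q-1$ kills $\bar f$, contrary to our assumption. So $\bar h\ne0$. The maximal ideal $\M'$ kills $\bar h$, because the map $f\mapsto h$ is $\T'$-linear. Hence the annihilator of $\bar h$ in $\T'$ is exactly $\M'$.

By \eqref{matrix},
\[i^\dagger h=\bigl(0,\ S_l^{-1}(T_l^2-(l+1)^2S_l)f\bigr)\in\m L^2.\]
Proposition \ref{onto} gives $\m L^2=i^\dagger(\m M)$, so $h\in M^{\new}+\m M$. Any element of $\T'$ which annihilates $M^{\new}$ therefore kills $\bar h$, and so lies in $\M'$.
\end{proof}

\section{Applications}\label{apps}
We finish with two consequences. They are local, quaternionic forms of \cite[Theorems 17 and 15]{N1}.

\subsection{Modules of newforms}
\begin{corollary}\label{bc}
The $R$-module $M^{\new}$ is finite projective, and for every $R$-algebra $R'$ we have
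\[M^{\new}\otimes_RR'=\ker\bigl(i^\dagger:M\otimes_RR'\to L^2\otimes_RR'\bigr).\]
In particular, for every maximal ideal $\m$ of $R$, each form in $M/\m M$ killed by $i^\dagger$ lifts to $M^{\new}$.
\end{corollary}
\begin{proof}
The sequence $0\to M^{\new}\to M\to L^2\to0$ is exact by Proposition \ref{onto}. It splits over $R$ because $L$ is projective.
\end{proof}

\subsection{Old and new components of the eigencurve}
Now let $X$ be a closed disc. Put $U_l=[V\eta V]$ and $\omega=s\eta$. The element $\omega$ normalises $V$, and $\omega^2=\varpi_l$. From $U=V\sqcup VsV$ we get $U\eta=U\omega=V\omega\sqcup V\eta V$, so
\begin{equation}\label{Ul}
U_lh=(h|[V1U])|\eta-h|\omega\qquad(h\in M).
\end{equation}
We have $M^{\old}=L+L|\omega$, and the second component of $i^\dagger h$ is $(h|\omega^{-1})|[V1U]$. So $M^{\old}$ and $M^{\new}$ are stable under $\omega$, and by \eqref{Ul} they are stable under $U_l$.

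Let $\cE_X$ be the reduced affinoid attached to the image of $\T'[U_p,U_l,S_l]$ in $\mathrm{End}_R(M)$. This is the slope $\le\nu$ part over $X$ of the eigencurve for $D$ of tame level $U_1(N)\cap U_0(l)$. Let $\cE_X^{\old}$ and $\cE_X^{\new}$ be the supports in $\cE_X$ of $M^{\old}$ and $M^{\new}$. These modules are finite and torsion free over $R$, so their associated primes lie over the zero ideal of $R$. Each of the two supports is therefore a union of one-dimensional irreducible components of $\cE_X$.

In the next statement the eigenvalues lie in $R/\m$, which can be arranged by enlarging $K$.

\begin{corollary}
Let $f\in L/\m L$ be an eigenform for $\T[U_p]$ which is not a constant function on $G$. Suppose that its Hecke polynomial $Y^2-T_lY+lS_l$ has roots $\beta$ and $l\beta$. Then the eigenvalues of $\T'[U_p,S_l]$ on $f$, together with $U_l=\beta$, define a point of $\cE_X^{\old}\cap\cE_X^{\new}$.
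\end{corollary}
\begin{proof}
We have $T_lf=(l+1)\beta f$ and $S_lf=\beta^2f$. The form $h=\beta f-f|\eta$ in $M/\m M$ is non-zero by Proposition \ref{ihara}, and $i^\dagger h=0$ by \eqref{matrix}. Now \eqref{Ul} gives
\[U_lh=-h|\omega=\beta^2f-\beta f|\eta=\beta h,\]
so $h$ is an eigenform with the stated eigenvalues. It lifts to $M^{\old}$ by construction, and to $M^{\new}$ by Corollary \ref{bc}. Its annihilator therefore contains the annihilators of both modules.
\end{proof}

That no component is both old and new is a separate statement, which we neither use nor reprove; see \cite[Proposition 5]{N1} and its proof.

\begin{thebibliography}{99}
\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.
\bibitem{Bu1} K.~Buzzard, On $p$-adic families of automorphic forms, in \emph{Modular curves and abelian varieties}, Progr. Math. 224, Birkh\"auser, 2004, 23--44.
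\bibitem{Bu2} K.~Buzzard, Eigenvarieties, in \emph{$L$-functions and Galois representations}, London Math. Soc. Lecture Note Ser. 320, Cambridge Univ. Press, 2007, 59--120.
\bibitem{CV} F.~Calegari and A.~Venkatesh, \emph{A torsion Jacquet--Langlands correspondence}, Ast\'erisque 409 (2019); arXiv:1212.3847.
\bibitem{Ch} G.~Chenevier, Une correspondance de Jacquet--Langlands $p$-adique, \emph{Duke Math. J.} 126 (2005), 161--194.
\bibitem{DT} F.~Diamond and R.~Taylor, Non-optimal levels of mod $l$ modular representations, \emph{Invent. Math.} 115 (1994), 435--462.
\bibitem{N1} J.~Newton, Geometric level raising for $p$-adic automorphic forms, \emph{Compos. Math.} 147 (2011), 335--354; arXiv:0903.3541.
\bibitem{N2} J.~Newton, Level raising and completed cohomology, \emph{Int. Math. Res. Not.} (2011), 2565--2576; arXiv:1008.1487.
\bibitem{N3} J.~Newton, Level raising for $p$-adic Hilbert modular forms, \emph{J. Th\'eor. Nombres Bordeaux} 28 (2016), 621--653; arXiv:1409.6533.
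\bibitem{Pa} A.~Paulin, Geometric level raising and lowering on the eigencurve, \emph{Manuscripta Math.} 137 (2012), 129--157.
\bibitem{Ri} K.~Ribet, Congruence relations between modular forms, in \emph{Proceedings of the International Congress of Mathematicians (Warsaw, 1983)}, PWN, 1984, 503--514.
\bibitem{Ta} R.~Taylor, On Galois representations associated to Hilbert modular forms, \emph{Invent. Math.} 98 (1989), 265--280.
\bibitem{Vi} M.-F.~Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.
\bibitem{Zh} R.~Zhao, $p$-adic level raising on the eigenvariety for $U(3)$, preprint, 2025; arXiv:2504.00821.
\end{thebibliography}
\end{document}
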